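\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\gpp}{{\sc gpp}}
\newcommand{\gap}{{\sc gap}}
\newcommand{\best}{{\sc best-agent}}
\newcommand{\greedy}{{\sc greedy}}
\newcommand{\sparsem}{{\sc sparse-mechanism}}
\newcommand{\pr}{{\mathbf{Pr}}}
\newcommand{\ex}{{\mathbf{E}}}
\newcommand{\calD}{{\cal D}}
\newcommand{\calI}{{\cal I}}

\title{Universally Truthful Packing without Money:\\ Serving One Agent Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the generalized packing problem (\gpp) of Chen, Gravin and Lu, agents own items with public values and may hide some of them. A mechanism selects a feasible set of reported items and makes no payments. Truthful constant approximations are known for many feasibility constraints, and no lower bound above 2 was known.

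We show that the optimal approximation ratio for \gpp\ with $n$ agents is exactly $n$, for both deterministic and universally truthful mechanisms. It is attained by serving only the best single agent. On our instances all $n$ agents can always be served together, yet every such mechanism serves two or more with probability at most $\epsilon$. The bound needs no computational assumption. It holds already for independent set, set packing and multi-dimensional knapsack, and it extends to all mechanisms that are truthful in the sense of stochastic dominance. On the same instances, truthfulness in expectation permits a ratio of $1+\epsilon$.

We also show that sparsity restores approximability. If agents have unit demand and each item uses at most $k$ knapsacks, the optimal universally truthful ratio lies between $k+1$ and $O(k\log 2k)$. The upper bound is achieved in polynomial time. The case $k=1$ contains the generalized assignment problem.
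\end{abstract}

\section{Introduction}

With payments, a designer can maximize social welfare by a deterministic truthful mechanism under any feasibility constraint. Without payments, the theorem of Gibbard and Satterthwaite~\cite{G73,S75} leaves little besides dictatorship when preferences are unrestricted. Approximate mechanism design without money~\cite{PT09} looks for room between these extremes by restricting the agents' lies and accepting some loss of welfare.

A particularly successful restriction makes values public and lets agents only {\em hide} their options. Dughmi and Ghosh~\cite{DG10} studied it for the generalized assignment problem (\gap). Chen, Gravin and Lu~\cite{CGL11} extended it to arbitrary packing constraints, under the name {\em generalized packing problem} (\gpp). They obtained deterministic or universally truthful constant approximations for matroids, for matching and knapsack with unit demand, and for \gap. Later positive results cover knapsack with multi-unit demand~\cite{FJ17,CKK24}, set packing with small sets~\cite{FKV13}, and, with truthfulness in expectation, 2-exchange systems~\cite{CKKM26}.

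Much less is known about the limits of the model. To our knowledge, the largest lower bound for any instance of \gpp\ was 2, from a two-agent example for deterministic mechanisms~\cite{DG10,CGL11}. It was therefore possible that every packing problem has a deterministic truthful 2 approximation. The motivating question of~\cite{CGL11}, how much welfare is lost by forbidding payments, thus takes the following form.
\begin{quote}
{\em If agents can only hide items, is a constant fraction of the optimum always attainable by a deterministic or universally truthful mechanism? If not, what does the loss depend on?}
\end{quote}

\subsection{Our Contributions}

We answer the first question negatively and find the exact loss. The mechanism that serves only the agent with the best stand-alone solution is deterministic, truthful and an $n$ approximation. Our main result, Theorem~\ref{thm-main}, shows that no universally truthful mechanism does better, whatever its running time.

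The hard instances have a simple description. Every two agents share one resource. Each agent privately knows the minimum amount that he needs of each of his resources, and he prefers to receive more. The minimum needs can always be met simultaneously. Nevertheless, a universally truthful mechanism almost never serves even two agents, and this is so even if it knows the distribution of the needs. The proof applies to the larger class of {\em ordinally truthful} mechanisms, under which honesty is optimal for every attitude towards risk.

For the second question we consider unit-demand agents and any number of knapsack constraints. Such an instance is {\em $k$-sparse} if each item uses at most $k$ knapsacks. Here the optimal ratio is linear in $k$ up to a logarithmic factor (Corollary~\ref{cor-main} and Theorem~\ref{thm-sparse}). Both \gap\ and unit-demand knapsack are 1-sparse, so one mechanism recovers a constant ratio for both problems. The table lists the resulting bounds. All its lower bounds hold for ordinally truthful mechanisms.

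\begin{center}
\small
\begin{tabular}{|c|c|c|}\hline
 & Lower bound & Upper bound \\ \hline
 \gpp, independent set, set packing & $n$ (main result) & $n^{\,*}$ \\ \hline
 $p$-systems, unit demand & $p$ & $p^{\,*}$ (greedy) \\ \hline
 $k$-sparse packing, unit demand & $k+1$ & $O(k\log 2k)^\dag$ \\ \hline
 $d$ knapsacks, unit demand & $\lfloor\sqrt{2d}\rfloor$ & $O(d\log 2d)^\dag$ \\ \hline
\end{tabular}

\smallskip
$^*$Deterministic.\qquad $^\dag$Universally truthful, polynomial time.
\end{center}

The closest earlier lower bounds are those of Fotakis, Krysta and Ventre~\cite{FKV13} for combinatorial auctions without money and with verification. They proved bounds of 2 for deterministic and $5/4$ for universally truthful mechanisms, and larger bounds for the restricted class of priority algorithms. Our bound of $n$ holds in their model. They also asked for a general lower bound in terms of the number of goods. We obtain an unbounded one, although it grows only as the iterated logarithm. On the positive side, their greedy mechanism has ratio $k+1$ for $k$-sparse instances in which an item fills every knapsack that it uses. For arbitrary sizes and $k\ge2$, we know of no earlier universally truthful guarantee without money that depends only on $k$.

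Our lower bound does not apply to truthfulness in expectation. Indeed, that notion allows a ratio of $1+\epsilon$ on our instances (Proposition~\ref{prop-tie}). The gap between the two notions therefore approaches $n$, the largest value possible. Dobzinski and Dughmi~\cite{DD09} separated them for auctions with payments under a bound on communication. Without payments, no such bound is needed.

\subsection{Techniques}

Two agents who divide a knapsack behave like a buyer and a seller who must agree on a price. Hagerty and Rogerson~\cite{HR87} showed that dominant strategy trading mechanisms are essentially posted prices, and our warmup is a discrete version of this phenomenon. It gives a lower bound of 2.

To reach $n$ we give every pair of agents its own knapsack. The difficulty is that the mechanism can link the negotiations. It can persuade an agent to concede in one knapsack by rewarding him in another. We control these rewards with lexicographic preferences. A concession can then be rewarded only in a more significant coordinate, or by a higher probability of being served. We make the more significant knapsacks much smaller, so that few rewards are available, and a telescoping sum bounds the total probability of conceding along any chain of reports.

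We then draw the spare capacity of each knapsack at a random binary scale. Random scales are a familiar device, for example in lower bounds for testing sortedness~\cite{EKKRV00}. Here they ensure that either agent can claim just over half of the spare capacity while the profile remains typical. At almost all scales neither agent concedes, so the two cannot both be served.

Our mechanism for sparse packing follows~\cite{CGL11} in learning thresholds from a random half of the agents. The stable matching used there relies on each item occupying a single machine. We replace it by a sequential process with exponential prices, an idea from online allocation~\cite{FKMMP09,KV12}. As in Korula and P\'al~\cite{KP09}, the analysis fixes an agent's candidate item before revealing whether he is sampled. The main step is a comparison of the sampled and unsampled candidates that holds at all thresholds at once.

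\section{Preliminaries}

An instance of \gpp\ has a ground set of $m$ items, a public value $v_e>0$ for each item $e$, and a public downward-closed family of feasible sets. We write $v(S)=\sum_{e\in S}v_e$. There are $n$ agents, who privately hold disjoint sets of items $A_1,\ldots,A_n$. Agent $i$ reports a subset $B_i\subseteq A_i$, and the mechanism outputs a feasible set $S\subseteq\bigcup_iB_i$. The utility of $i$ is $u_i=v(S\cap B_i)$, and $i$ is {\em served} if $S\cap B_i\ne\emptyset$. Under {\em unit demand}, a feasible set may contain at most one item of each agent. Under {\em multi-unit demand} this extra restriction is absent.

We consider the following constraints.
\begin{itemize}
\item Independent set. Items are vertices of a graph, and no two selected vertices are adjacent.
\item Set packing. Items are bundles of goods, and selected bundles are disjoint.
\item Multi-dimensional knapsack. Item $e$ has a public size $c_{er}\ge0$ in each knapsack $r$, and the selected items must respect every capacity. Item $e$ {\em uses} $r$ if $c_{er}>0$. The instance is {\em $k$-sparse} if each item uses at most $k$ knapsacks.
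\item $p$-system. Within any set of items, the cardinalities of any two maximal feasible subsets differ by a factor of at most the integer $p$. Feasibility here includes the demand constraint.
\end{itemize}

A deterministic mechanism is {\em truthful} if $u_i(A_i,B_{-i})\ge u_i(B_i,B_{-i})$ for all $i$, all $B_i\subseteq A_i$ and all reports $B_{-i}$ of the others. A randomized mechanism is {\em universally truthful} if it is a report-independent distribution over deterministic truthful mechanisms. It is {\em truthful in expectation} if the inequality holds for expected utilities. It is {\em ordinally truthful} if, for the same $i$, $A_i$, $B_i$ and $B_{-i}$,
\begin{equation}\label{eq-ordinal}
\pr\big[u_i(A_i,B_{-i})\ge t\big]\ \ge\ \pr\big[u_i(B_i,B_{-i})\ge t\big]\qquad\text{for all }t .
\end{equation}
Universal truthfulness implies ordinal truthfulness, which implies truthfulness in expectation.

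Let $OPT$ be a feasible subset of $\bigcup_iA_i$ of maximum value. A mechanism has {\em ratio} $\alpha$ if $\alpha\,\ex[v(S)]\ge v(OPT)$ on every truthfully reported profile.

\section{Warmup: Two Agents and One Knapsack}\label{sec-warmup}

We begin with two standard mechanisms. The mechanism \best\ finds the most valuable feasible subset of each $B_i$ and outputs the best of these $n$ sets, favoring the lowest index in a tie. The mechanism \greedy\ scans the reported items in a fixed public order of nonincreasing value and takes every item that keeps the solution feasible. The following facts are proved in Appendix~\ref{app-basic}.

\begin{proposition}\label{prop-basic}
\best\ is truthful and has ratio $n$. Under unit demand, \greedy\ is truthful.
\end{proposition}

Now let two unit-demand agents share a knapsack of integer capacity $C$. An agent with {\em requirement} $b$ holds one item of each size $b,b+1,\ldots,C$. Values lie in $[1,1+\epsilon]$ and increase strictly with size. By hiding his smallest items, an agent can overstate his requirement.

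Suppose that a deterministic truthful mechanism serves both agents at the profiles $(b,C-b)$ and $(b',C-b')$, where $b<b'$. Consider the profile $(b,C-b')$. The first agent can claim $b'$, so he must receive size at least $b'$. The second can claim $C-b$, so he must receive size at least $C-b$. These sizes add up to more than $C$, a contradiction. Hence, at a uniformly random profile $(b,C-b)$, both are served with probability at most $1/(C+1)$. As $C$ grows and $\epsilon$ shrinks, this rules out every ratio below 2 for universally truthful mechanisms.

The argument breaks down if the mechanism has something else to offer. Let $C=2^H$, and suppose that it can also give each served agent one of $H+2$ rewards, which matter more to him than size. For requirements $(b_1,b_2)$ with $b_1+b_2\le C$, it can split the knapsack at the unique integer in $[b_1,C-b_2]$ that is divisible by the highest power of 2. It gives both agents the reward indexed by this exponent, taking the exponent of 0 to be $H+1$. Overstating a requirement then leaves the split unchanged, lowers the reward, or forfeits service. So a small number of rewards resolves the conflict completely. When an agent takes part in several knapsacks, his other knapsacks can supply these rewards. Our construction must prevent this for all pairs of agents at once.

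\section{Generalized Packing Problem}\label{sec-lower}

\subsection{Pairwise Knapsacks}

Fix $n\ge2$ and $0<\epsilon\le1$. Let $Q_1=1$, and for $\ell=1,\ldots,n$ define
\begin{equation}\label{eq-parameters}
H_\ell=2+\left\lceil \frac{n^2Q_\ell}{\epsilon}\right\rceil,\qquad C_\ell=2^{H_\ell},\qquad Q_{\ell+1}=Q_\ell\,(C_\ell+1).
\end{equation}
The {\em level} of a pair of distinct agents $P=\{i,j\}$ is the number $\ell\in\{1,\ldots,n\}$ with $\ell\equiv i+j \pmod n$. The pairs that contain a given agent have distinct levels. We write $Q_P$, $H_P$ and $C_P$ for the parameters at the level of $P$. The instance $\calI(n,\epsilon)$ is defined as follows.

\begin{itemize}
\item Knapsacks. Each pair $P$ has a knapsack of capacity $C_P$.
\item Items. Agent $i$ has his own set $E_i$ of potential items, one for each integer vector $x=(x_P)_{P\ni i}$ with $0\le x_P\le C_P$. Item $x$ has size $x_P$ in each knapsack $P\ni i$ and size 0 elsewhere. Agents have unit demand.
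\item Values. Sort $E_i$ in increasing lexicographic order, with coordinates of lower level being more significant. The item in position $s$ has value $1+\epsilon s/|E_i|$.
\item Private information. Agent $i$ has a requirement vector $b_i=(b_{i,P})_{P\ni i}$ and holds
\[
A_i(b_i)=\{x\in E_i \mid x_P\ge b_{i,P}\text{ for all }P\ni i\}.
\]
\end{itemize}

The distribution $\calD$ draws the requirements independently for each pair $P=\{i,j\}$. It picks $(b_{i,P},b_{j,P})$ uniformly from
\[
\Omega_P=\left\{(b,b')\in\mathbb{Z}_{\ge0}^2 \;\middle|\; b+b'=C_P+1-2^h\text{ for some }h\in\{1,\ldots,H_P\}\right\}.
\]
We call $h$ the {\em scale} of $P$. The two requirements always fit in the knapsack. Thus the items $b_1,\ldots,b_n$ form a feasible set that serves everyone.

\subsection{Main Lower Bound}

The key lemma concerns one agent who lowers one requirement step by step. It bounds how often he can be given an item that became available only in the latest step. The bound does not depend on the number of steps.

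\begin{lemma}\label{lem-chain}
Consider an ordinally truthful mechanism for $\calI(n,\epsilon)$. Fix an agent $i$, a pair $P\ni i$, the reports of all other agents, and all requirements of $i$ except $b_{i,P}$. Let $C_P\ge\beta_0>\beta_1>\cdots>\beta_L\ge0$ be integers, and let $\pr_h$ denote probability when $i$ reports $A_i(b_i)$ with $b_{i,P}=\beta_h$. Then
\[
\sum_{h=1}^{L}\pr_h\big[\,i\text{ receives an item }x\text{ with }x_P<\beta_{h-1}\big]\ \le\ Q_P .
\]
\end{lemma}

We apply the lemma with one step for each scale. There are many more scales than $Q_P$. Hence an agent is rarely served with at most half of the spare capacity of a knapsack, and two agents cannot both take more than half.

\begin{theorem}\label{thm-main}
Run any ordinally truthful mechanism for $\calI(n,\epsilon)$ on a profile drawn from $\calD$, and let $N$ be the number of agents served. Then
\[
\ex\left[\binom N2\right]\le\epsilon .
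\]
In particular $\pr[N\ge2]\le\epsilon$, although all $n$ agents can always be served. The ratio of the mechanism is at least $n/(1+\epsilon)^2$.
\end{theorem}

The bound on $N$ uses only the order of each agent's values. It remains true if those values are far apart, so it also applies to a designer who wants to maximize the number of agents served.

\begin{corollary}\label{cor-main}
The following hold for deterministic truthful, universally truthful and ordinally truthful mechanisms alike, with no restriction on running time.
\begin{enumerate}
\item With $n$ agents, the optimal ratio is exactly $n$ for \gpp, for independent set and for set packing, under either unit or multi-unit demand.
\item For $p$-systems with unit demand, the optimal ratio is exactly $p$.
\item With unit demand, the ratio is at least $k+1$ for $k$-sparse instances and at least $\lfloor\sqrt{2d}\rfloor$ for instances with $d$ knapsacks.
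\item The ratio is $\Omega(\log^* m)$ for instances with $m$ items, and also for set packing with $m$ goods.
\end{enumerate}
\end{corollary}

Risk-neutral agents are much easier to handle on these instances. The next observation combines the consistent tie-breaking of~\cite{DG10} with the subsampling step of~\cite{CKKM26}.

\begin{proposition}\label{prop-tie}
Every unit-demand instance with values in $[1,1+\epsilon]$, and in particular $\calI(n,\epsilon)$, has a truthful in expectation mechanism with ratio $1+\epsilon$.
\end{proposition}

Appendix~\ref{app-lower} contains the proofs for this section.

\section{Sparse Packing}\label{sec-sparse}

An item of $\calI(n,\epsilon)$ can use $n-1$ knapsacks. We now show that a large loss requires items that use many knapsacks. Consider a $k$-sparse instance with unit demand. Scale all capacities to 1 and discard the items that do not fit on their own, so that $0\le c_{er}\le1$.

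On its own, \greedy\ can spend a knapsack on one item and thereby exclude many small items of much larger total value. We prevent this by charging each item a notional price for the space that it takes. The prices only filter the items, and nobody pays them.

We learn these prices from a sample, with the help of a second, auxiliary price. For a set of items $X$, a knapsack $r$ and $t\ge0$, let
\[
X(r,t)=\{e\in X\mid c_{er}>0,\ v_e>t\,c_{er}\},\qquad
q_r(X)=\frac1k\int_0^\infty\Bigg(\prod_{e\in X(r,t)}(1+c_{er})-1\Bigg)dt .
\]
The integrand is a step function with at most $|X|$ steps, and it vanishes for large $t$. Hence $q_r(X)$ can be computed exactly in polynomial time. Put $\lambda=2\lceil\log_2(32k)\rceil$.

\begin{center}
\small\fbox{\parbox{5.9in}{
\underline{\sparsem}
\begin{enumerate}
\item Toss an independent fair coin for each agent to place him in group $T$ or group $R$.
\item Start with $X=\emptyset$. For each $i\in T$, in increasing order of index:
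\begin{itemize}
\item among the items $e\in B_i$ with $v_e\ge\sum_rc_{er}\,q_r(X)$, add a most valuable one to $X$, if there is any (breaking ties by a fixed order).
\end{itemize}
\item Let $W_r$ be the total value of the items of $X$ that use $r$, and set $p_r=\dfrac{W_r}{16\lambda k}$.
\item Call an item $e$ {\em admissible} if $v_e\ge\sum_rc_{er}\,p_r$.
\item Run \greedy\ on the admissible items reported by $R$, and output its solution $S$.
\end{enumerate}}}
\end{center}

The set $X$ is never allocated and need not be feasible. Its purpose is to estimate how much value depends on each knapsack. The auxiliary prices keep most of the value of $X$ within a load of $O(\log 2k)$ on each knapsack.

\begin{theorem}\label{thm-sparse}
For $k$-sparse packing with unit demand, \sparsem\ is universally truthful, runs in polynomial time, and has ratio at most $848\lambda k=O(k\log 2k)$.
\end{theorem}

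For truthfulness, fix the coins. An agent in $T$ receives nothing whatever he reports. An agent in $R$ has no effect on the prices, so he faces \greedy\ on a fixed set of admissible items, and Proposition~\ref{prop-basic} applies. We bound the ratio in Appendix~\ref{app-sparse}.

\section{Concluding Remarks}

Public values, together with the inability to invent items, are not enough for nontrivial universally truthful approximation. The known guarantees for matroids, matchings and \gap\ depend on the structure of those constraints. For knapsack constraints with unit demand, sparsity determines the worst-case loss up to a logarithmic factor. We do not know whether that factor can be removed, or whether a ratio depending only on $k$ can be achieved deterministically.

Our lower bound is exact in the number of agents, but it is weak in the number of items. The size of $\calI(n,\epsilon)$ is a tower of exponentials, and the proof uses exact truthfulness for very small differences in value. The example in Section~\ref{sec-warmup} indicates why this construction needs an exponential at each level. The optimal ratio as a function of $m$ remains open.

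\appendix

\section{Two Deterministic Mechanisms}\label{app-basic}

\begin{proof}[Proof of Proposition~\ref{prop-basic}]
Let $w_i$ be the largest value of a feasible subset of $i$'s report. Hiding items cannot increase $w_i$ and does not change $w_j$ for $j\ne i$. So if $i$ wins in \best\ after hiding items, he also wins by reporting all of them, with at least the same utility. By downward closure, $v(OPT\cap A_i)\le w_i$ under truthful reports. Hence $v(OPT)\le n\max_iw_i$.

For \greedy, compare the runs in which $i$ reports $A_i$ and $B_i\subseteq A_i$. Until the first run takes an item of $i$, it rejects every hidden item, so the two runs have the same partial solution. If the first run never takes an item of $i$, neither does the second. If it takes $e$, the second run can give $i$ only one item, which is $e$ or comes later in the order. Its value is at most $v_e$.
\end{proof}

\section{Generalized Packing Problem}\label{app-lower}

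\subsection{Proof of Lemma~\ref{lem-chain}}

The {\em prefix} of an item $x\in E_i$ consists of its coordinates whose level is lower than that of $P$. Agent $i$ has at most one coordinate at each level. By~\eqref{eq-parameters}, the number $Q$ of possible prefixes is therefore at most $Q_P$. (If there is no such coordinate, then $Q=1$.) Let $g(x)\in\{1,\ldots,Q\}$ be the lexicographic rank of the prefix of $x$. Let the random variable $g$ equal $g(x)$ if $i$ receives $x$, and 0 if $i$ is not served.

Fix $\gamma\in\{1,\ldots,Q\}$ and $h\in\{1,\ldots,L\}$, and define
\[
U=\big\{x\in E_i \;\big|\; g(x)>\gamma,\ \text{ or }\ g(x)=\gamma\text{ and }x_P\ge\beta_{h-1}\big\}.
\]
The coordinate $x_P$ is the most significant one after the prefix, so $U$ is an upper segment of the lexicographic order. Thus receiving an item of $U$ is an event of the form $\{u_i\ge t\}$ with $t>0$.

The report with requirement $\beta_{h-1}$ is a subset of the report with requirement $\beta_h$. All its items satisfy $x_P\ge\beta_{h-1}$, so under this smaller report $i$ receives an item of $U$ exactly when $g\ge\gamma$. By~\eqref{eq-ordinal},
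\[
\pr_h[\,i\text{ receives an item of }U\,]\ \ge\ \pr_{h-1}[g\ge\gamma].
\]
It follows that
\begin{align*}
\pr_h[\,g=\gamma\text{ and }x_P<\beta_{h-1}]
&=\pr_h[g\ge\gamma]-\pr_h[\,i\text{ receives an item of }U\,]\\
&\le\pr_h[g\ge\gamma]-\pr_{h-1}[g\ge\gamma].
\end{align*}
The sum of the right-hand side over $h$ telescopes and is at most 1. Summing over the $Q\le Q_P$ values of $\gamma$ proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm-main}}

Fix a pair $P=\{i,j\}$, and abbreviate $C=C_P$, $H=H_P$ and $Q=Q_P$. At a profile where $P$ has scale $h$, say that $i$ {\em concedes} if he receives an item $x$ with
\[
x_P<b_{i,P}+2^{h-1}.
\]
Define the same event for $j$. If both agents are served and neither concedes, their total size in knapsack $P$ is at least
\[
b_{i,P}+b_{j,P}+2^h=C+1,
\]
which is infeasible. So whenever both are served, at least one concedes.

We now bound the probability that $i$ concedes. There are $C+2-2^h$ elements of $\Omega_P$ with scale $h$. Since $C=2^H$,
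\begin{equation}\label{eq-omega}
|\Omega_P|=H(C+2)-(2C-2)\ \ge\ (H-2)(C+1).
\end{equation}
Condition on the requirements in all other knapsacks. The pair $(b_{i,P},b_{j,P})$ is still uniform on $\Omega_P$. Fix also $b_{j,P}=b'\in\{0,\ldots,C\}$, which determines the reports of all agents except $i$. Put
\[
\beta_h=C+1-2^h-b',
\]
and let $L$ be the largest $h\in\{0,\ldots,H\}$ with $\beta_h\ge0$. It exists because $\beta_0=C-b'\in[0,C]$.

The elements of $\Omega_P$ with second coordinate $b'$ are exactly $(\beta_h,b')$ for $h=1,\ldots,L$, and $(\beta_h,b')$ has scale $h$. Since $\beta_h+2^{h-1}=\beta_{h-1}$, agent $i$ concedes at this profile exactly when he receives an item with $x_P<\beta_{h-1}$. By Lemma~\ref{lem-chain}, the probabilities that $i$ concedes at these $L$ profiles sum to at most $Q$. Summing over the $C+1$ values of $b'$ and using~\eqref{eq-omega} and~\eqref{eq-parameters}, we obtain
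\[
\pr[\,i\text{ concedes}\,]\ \le\ \frac{(C+1)\,Q}{|\Omega_P|}\ \le\ \frac{Q}{H-2}\ \le\ \frac{\epsilon}{n^2}.
\]
This holds for every value of the other requirements, and hence unconditionally. The same argument applies to $j$. Thus $i$ and $j$ are both served with probability at most $2\epsilon/n^2$.

Summing over all pairs gives $\ex\big[\binom N2\big]\le\epsilon$, and therefore $\pr[N\ge2]\le\epsilon$. Every integer $N\ge0$ satisfies $N\le1+\binom N2$, so $\ex[N]\le1+\epsilon$. All values lie in $[1,1+\epsilon]$. The expected welfare under $\calD$ is therefore at most $(1+\epsilon)^2$, while $v(OPT)\ge n$ at every profile in the support. At some such profile the ratio is at least $n/(1+\epsilon)^2$. \qed

\subsection{Proof of Corollary~\ref{cor-main}}

In the first three parts we let $\epsilon$ tend to 0. Bounds equal to 1 are trivial.

\medskip\noindent
{\em Part 1.} The upper bound is given by \best. For the lower bound, we express $\calI(n,\epsilon)$ in each form.

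For independent set, join two items if they belong to the same $E_i$ or together overflow a knapsack. Only two agents use each knapsack, so the independent sets are exactly the feasible sets.

For set packing, replace knapsack $P=\{i,j\}$, where $i<j$, by a row of $C_P$ goods. An item $x$ of $i$ takes the first $x_P$ goods of the row, and an item $y$ of $j$ takes the last $y_P$. They overlap in this row exactly when $x_P+y_P>C_P$. Add one further good for each agent, and include it in all his bundles.

Both encodings enforce unit demand by themselves, so the bound holds under either demand model.

The second encoding also gives the bound for the combinatorial auctions with verification of~\cite{FKV13}, where a bidder receives one of his listed bundles or nothing. Let bidder $i$ list all of $E_i$, with the values above on $A_i(b_i)$ and value 0 on the rest. This valuation is monotone. Overstating a requirement only lowers declared values, so it passes verification. Finally, withholding every awarded bundle of declared value 0 leaves welfare and truthful utilities unchanged, and cannot make such a deviation more profitable. The result is a mechanism to which Theorem~\ref{thm-main} applies, since its proof uses only reports of the form $A_i(b_i)$.

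\medskip\noindent
{\em Part 2.} The greedy algorithm obtains at least a $1/p$ fraction of the maximum weight in any $p$-system~\cite{KH78}. It is truthful by Proposition~\ref{prop-basic}. In $\calI(p,\epsilon)$ every single item is feasible and no feasible set has more than $p$ items, so this instance is a $p$-system.

\medskip\noindent
{\em Part 3.} The instance $\calI(k+1,\epsilon)$ is $k$-sparse. For $n=\lfloor\sqrt{2d}\rfloor$, the instance $\calI(n,\epsilon)$ has $\binom n2\le d$ knapsacks.

\medskip\noindent
{\em Part 4.} Take $\epsilon=1$, so that the ratio is at least $n/4$. For $\ell\ge2$ we have $Q_\ell\ge\max\{n^2,16\}$, and hence
\[
Q_{\ell+1}\le Q_\ell\big(2^{2+Q_\ell^2}+1\big)\le 2^{2^{Q_\ell}}.
\]
Also $Q_2=2^{n^2+2}+1$. The numbers of items and of goods are at most $n^2Q_{n+1}$, which is therefore bounded by a tower of twos of height $O(n)$. So within a budget of $m$ items or goods we can take $n=\Omega(\log^*m)$. \qed

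\subsection{Proof of Proposition~\ref{prop-tie}}

Fix a list of all feasible sets in nonincreasing order of cardinality. Choose the first set on the list that consists of reported items, and keep each of its items $e$ with probability $1/v_e$. An agent has expected utility 1 if the chosen set contains an item of his, and 0 otherwise.

Suppose that the set chosen under a truthful report contains no item of $i$. If $i$ hides items, this set remains available and no earlier set becomes available, so the choice does not change. Hence the mechanism is truthful in expectation. Its expected welfare is the cardinality of the chosen set, which is at least $|OPT|\ge v(OPT)/(1+\epsilon)$. \qed

\section{Sparse Packing}\label{app-sparse}

Throughout this section the reports are fixed and truthful.

\subsection{Candidates}

For the analysis, we extend Step~2 to all agents. The {\em candidate} of agent $i$ is the item that Step~2 would add for him, given the set $X$ built from the agents of $T$ with smaller index. It may not exist. From now on $X$ denotes the final set of candidates of $T$, and $Y$ denotes the set of candidates of $R$. We write $q_r=q_r(X)$.

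The candidate of $i$ depends only on the coins of agents $1,\ldots,i-1$. His own coin then places it in $X$ or in $Y$ with equal probability. We may therefore define
\[
M=\ex[v(X)]=\ex[v(Y)].
\]

\begin{claim}\label{cl-candidates}
For every outcome of the coins, $\sum_rq_r\le2v(X)$. Moreover, $v(OPT)\le4M$.
\end{claim}

\begin{proof}
Suppose that Step~2 adds $e$ to the current set $X'$. If $e$ does not use $r$, the auxiliary price of $r$ does not change. If $e$ uses $r$, it increases by
\[
\frac{c_{er}}k\int_0^{v_e/c_{er}}\prod_{f\in X'(r,t)}(1+c_{fr})\,dt\ \le\ c_{er}\,q_r(X')+\frac{v_e}k .
\]
Item $e$ passed the test in Step~2 and uses at most $k$ knapsacks. So these increases sum to at most $2v_e$, which proves the first statement.

Now let $e\in OPT$. If $e$ passes the test at its owner's turn, that agent has a candidate of value at least $v_e$. Otherwise $v_e<\sum_rc_{er}q_r$, because the auxiliary prices never decrease. The set $OPT$ has at most one item of each agent and load at most 1 in each knapsack. Hence
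\[
v(OPT)\le v(X)+v(Y)+\sum_rq_r\le3v(X)+v(Y).
\]
Taking expectations gives the second statement.
\end{proof}

\subsection{Comparing the Two Groups}

In the next lemma the error term does not depend on the threshold $a$. This will let us choose $a$ after seeing the output of the mechanism. We write $x^+=\max\{x,0\}$.

\begin{lemma}\label{lem-sampling}
Fix a weight $z_e\in[0,1]$ for each item $e$. There is a random variable $\Delta\ge0$ such that, for every outcome of the coins and every $a\ge0$,
\[
\sum_{e\in Y}\min\{v_e,az_e\}\ \le\ 3\sum_{e\in X}\min\{v_e,az_e\}+\lambda a+\Delta ,
\]
and
\[
\ex[\Delta]\ \le\ \frac1{31k}\,\ex\Big[v\big(\{e\in X\cup Y\mid z_e>0\}\big)\Big].
\]
\end{lemma}

\begin{proof}
For $t\ge0$, let $\zeta_i(t)=z_e$ if agent $i$ has a candidate $e$ with $v_e>tz_e$, and let $\zeta_i(t)=0$ otherwise. If $e$ is the candidate of $i$, then $\int_0^a\zeta_i(t)\,dt=\min\{v_e,az_e\}$. Define
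\[
Z(t)=\sum_{i\in R}\zeta_i(t)-3\sum_{i\in T}\zeta_i(t),\qquad
\Delta=\int_0^\infty\big(Z(t)-\lambda\big)^+dt .
\]
Then $\int_0^aZ(t)\,dt\le\lambda a+\Delta$, which is the first inequality.

For the second, fix $t$ and omit it from the notation. Let $\theta=\frac12\ln2$. The function $z\mapsto\frac12\big(\exp(\theta z)+\exp(-3\theta z)\big)$ is convex. It equals 1 at $z=0$ and $5\sqrt2/8<1$ at $z=1$, so it is at most 1 on $[0,1]$. Each $\zeta_i$ is determined by the earlier coins. Revealing the coins in order therefore gives
\[
\ex[\exp(\theta Z)]\le1\qquad\text{and}\qquad \ex[Z]=-\ex\Big[\sum_i\zeta_i\Big].
\]
Let $\varphi(x)=\exp(\theta x)-1-\theta x$. By these two facts, $\ex[\varphi(Z)]\le\theta\,\ex[\sum_i\zeta_i]$. As $\varphi$ is convex and nonnegative, every real $x$ satisfies
\[
\varphi(x)\ \ge\ \varphi'(\lambda)\,(x-\lambda)^+\ =\ \theta\,\big(2^{\lambda/2}-1\big)(x-\lambda)^+\ \ge\ 31k\,\theta\,(x-\lambda)^+ .
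\]
Thus $\ex[(Z-\lambda)^+]\le\frac1{31k}\ex[\sum_i\zeta_i]$. Integrate this over $t$. If $e$ is the candidate of $i$, then $\int_0^\infty\zeta_i(t)\,dt$ equals $v_e$ when $z_e>0$ and equals 0 otherwise. The lemma follows.
\end{proof}

For each knapsack $r$ we apply the lemma twice. Let $\Delta_r$ be the error for the weights $z_e=c_{er}$. Let $\Delta'_r$ be the error for the weights that equal 1 on items using $r$ and 0 on all other items. Each item uses at most $k$ knapsacks, and $\ex[v(X\cup Y)]=2M$. Therefore
\begin{equation}\label{eq-errors}
\ex\Big[\sum_r\Delta_r\Big]\le\frac{2M}{31}\qquad\text{and}\qquad\ex\Big[\sum_r\Delta'_r\Big]\le\frac{2M}{31}.
\end{equation}

\begin{claim}\label{cl-bounds}
For every outcome of the coins, every knapsack $r$ and every $a\ge0$,
\begin{align}
\sum_{e\in Y}\min\{v_e,a\,c_{er}\}&\le4\lambda a+\frac{q_r}{300}+\Delta_r,\label{eq-load}\\
\sum_{e\in Y:\ c_{er}>0}\min\{v_e,a\}&\le3W_r+\lambda a+\Delta'_r.\label{eq-value}
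\end{align}
\end{claim}

\begin{proof}
Inequality~\eqref{eq-value} follows from Lemma~\ref{lem-sampling} and the definition of $W_r$.

For~\eqref{eq-load}, let $y(t)=\sum_{e\in X(r,t)}c_{er}$. Since $1+c\ge2^c$ for $c\in[0,1]$, we have $\int_0^\infty(2^{y(t)}-1)\,dt\le kq_r$. Every $y\ge0$ satisfies
\[
y\le\lambda+2^{-\lambda}(2^y-1).
\]
This is immediate for $y\le\lambda$. For $y>\lambda$ it follows from the inequality $2^x\ge x+\frac12$ at $x=y-\lambda$. Hence
\[
\sum_{e\in X}\min\{v_e,a\,c_{er}\}=\int_0^ay(t)\,dt\le\lambda a+k2^{-\lambda}q_r .
\]
Substitute this into Lemma~\ref{lem-sampling}. Since $2^\lambda\ge1024k^2$, we have $3k2^{-\lambda}\le1/300$, and~\eqref{eq-load} follows.
\end{proof}

\subsection{Approximation Analysis of \sparsem}

Fix the coins, and let $S$ be the output. Let $a_r$ be the largest value of an item of $S$ that uses $r$, or 0 if there is none. Call $r$ {\em heavy} if the load of $S$ in $r$ exceeds $1/2$. By sparsity,
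\begin{equation}\label{eq-sums}
\sum_ra_r\le k\,v(S)\qquad\text{and}\qquad\sum_rp_r\le\frac{v(X)}{16\lambda}.
\end{equation}
Every item of $S$ is admissible, so $v(S)\ge\sum_rp_r\sum_{e\in S}c_{er}\ge\frac12\sum_{r\text{ heavy}}p_r$. By the definition of $p_r$, this gives
\begin{equation}\label{eq-heavy}
\sum_{r\text{ heavy}}W_r\le32\lambda k\,v(S).
\end{equation}

We partition $Y$ into four sets. Let $Y_1$ contain the candidates that are not admissible. Let $Y_2$ contain the admissible candidates whose owner receives an item of at least the same value.

Consider any remaining candidate $e$. Its owner was still unserved when \greedy\ reached $e$, and $e$ was rejected. So at that time it did not fit in some knapsack $r(e)$ that it uses. As $c_{e,r(e)}\le1$, an item selected earlier uses this knapsack, and thus $v_e\le a_{r(e)}$. Put $e$ in $Y_3$ if $c_{e,r(e)}>1/2$. Otherwise put $e$ in $Y_4$, and note that $r(e)$ is then heavy.

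We bound the four sets in turn, using $\sum_rq_r\le2v(X)$ from Claim~\ref{cl-candidates}.
\begin{enumerate}
\item If $e\in Y_1$, then $v_e<\sum_rp_rc_{er}$, which implies $v_e\le\sum_r\min\{v_e,p_rc_{er}\}$. By~\eqref{eq-load} with $a=p_r$, and by~\eqref{eq-sums},
\[
v(Y_1)\le\frac{v(X)}4+\frac{v(X)}{150}+\sum_r\Delta_r .
\]
\item Each agent has at most one candidate, so $v(Y_2)\le v(S)$.
\item If $e\in Y_3$ and $r=r(e)$, then $v_e=\min\{v_e,2a_rc_{er}\}$. By~\eqref{eq-load} with $a=2a_r$, and by~\eqref{eq-sums},
\[
v(Y_3)\le8\lambda k\,v(S)+\frac{v(X)}{150}+\sum_r\Delta_r .
\]
\item If $e\in Y_4$ and $r=r(e)$, then $v_e=\min\{v_e,a_r\}$. Sum~\eqref{eq-value} with $a=a_r$ over the heavy knapsacks. By~\eqref{eq-sums} and~\eqref{eq-heavy},
\[
v(Y_4)\le97\lambda k\,v(S)+\sum_r\Delta'_r .
\]
\end{enumerate}

Adding the four bounds, taking expectations and applying~\eqref{eq-errors}, we get
\[
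M\ \le\ 106\lambda k\,\ex[v(S)]+\left(\frac14+\frac1{75}+\frac6{31}\right)M\ \le\ 106\lambda k\,\ex[v(S)]+\frac M2 .
\]
Hence $M\le212\lambda k\,\ex[v(S)]$. By Claim~\ref{cl-candidates}, $v(OPT)\le848\lambda k\,\ex[v(S)]$, which proves Theorem~\ref{thm-sparse}. \qed

\end{document}
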